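\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Cl}{\mathcal A_{\alpha,\beta}(2^\infty)}

\title{Asymmetric unimodal maps with a phase transition in their period-doubling scaling laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unimodal maps of period-doubling type whose critical point has order $\alpha$ on the left and order $\beta>\alpha$ on the right. For $\alpha=1$, Kozlovski and van Strien proved that the renormalization intervals $I_k$ shrink super-exponentially, and they conjectured that this persists for $\alpha>1$. We find the scaling for all $1<\alpha<\beta$ and show that the conjecture holds if and only if $\alpha\le2$. If $\alpha<2$, then $|I_{2n}|$ is comparable to $\exp(-\Theta\Lambda^n)$, where $\Lambda=\Lambda(\alpha,\beta)>1$ is explicit and $\Theta$ depends on the map. If $\alpha=2$, then $\log(1/|I_{2n}|)\sim n^2\log n/(4\beta)$. If $\alpha>2$, then the ratios $|I_{k+1}|/|I_k|$ stay away from $0$ and $1$. For each $\alpha<2$ and all but countably many $\beta$ we also compute the exact asymptotics of $|I_k|$ and the limit of the renormalizations.
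\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a smooth unimodal map with a quadratic critical point, the intervals produced by repeated period doubling shrink at a geometric rate which does not depend on the map. Much less is known when the two sides of the critical point $0$ have different orders, that is, when
$$f(0)-f(x)\sim\begin{cases}K_-|x|^\alpha&\text{as }x\uparrow0,\\ K_+x^\beta&\text{as }x\downarrow0,\end{cases}\qquad 1\le\alpha<\beta.$$
Such maps are called \emph{strongly asymmetric}. Their renormalization intervals $I_k=[a_k,b_k]$ are very lopsided, since $|a_k|$ is of order $b_k^{\beta/\alpha}$, and the usual proofs of distortion bounds break down.

Kozlovski and van Strien \cite{KvS} settled the case $\alpha=1$. With $K_0=K_+/K_-$, they proved that
\begin{equation}\label{eq:KvS}
b_{2n}\sim(\beta^2/K_0)^{1/(\beta-1)}\exp(-\Theta\,2^n),\qquad b_{2n+1}\sim\lambda b_{2n},
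\end{equation}
where $\lambda^\beta+\lambda=1$ and $\Theta>0$ depends on the map, and that the even renormalizations converge to $1-x^\beta$. Their proof continues the left branch of $f$ diffeomorphically across $0$, which requires $\alpha=1$. They conjectured that the scaling is super-exponential for all $1<\alpha<\beta$. In this paper we treat this whole range. The answer turns out to depend on the position of the smaller exponent $\alpha$ relative to $2$.

\subsubsection*{Informal summary of the results.}

\begin{itemize}[leftmargin=*]
\item For $\alpha<2$ the scaling is doubly exponential, with the base $2$ in \eqref{eq:KvS} replaced by an explicit number $\Lambda\in(1,2/\alpha)$ (Theorem~\ref{thm:main}). Away from certain resonances we obtain the full analogue of \eqref{eq:KvS}, including the constant. The limit of the renormalizations is then $(1-x^\beta)^{\alpha^M}$, where $M\ge1$ is an integer determined by $\alpha$ and $\beta$ (Theorem~\ref{thm:sharp}).
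\item For $\alpha=2$ the scaling is still super-exponential, but much slower, and its leading term is universal (Theorem~\ref{thm:main}).
\item For $\alpha>2$ the conjecture fails for every map. The intervals shrink only exponentially (Theorem~\ref{thm:main}), and the attracting Cantor set has positive Hausdorff dimension (Theorem~\ref{thm:dim}).
\item We do not extend any branch of $f$. Instead we study the inverses of the first entry maps. The asymmetry gives a very large Koebe space on one side, and this makes certain transition maps almost convex. See \S\ref{subsec:sketch} for a sketch.
\end{itemize}

\subsubsection*{History of the problem.}

For real bounds and renormalization of symmetric maps we refer to \cite{dMvS}. Period doubling for asymmetric maps was studied numerically in \cite{JM}, and the case $\alpha=\beta$, $K_+\ne K_-$ was treated in \cite{MO}. After \cite{KvS}, Olivares-Vinales and Shen \cite{OS} proved that asymmetric unimodal maps have no wandering intervals, for all orders and all combinatorics. We know of no earlier proof of a scaling law when $1<\alpha<\beta$.

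A transition from degenerate to bounded geometry at the exponent $2$ is known for circle maps with a flat interval \cite{GJSTV}; see \cite{PT,T} for such maps with two different exponents. As in those papers, we look for linear recursive inequalities between logarithms of scaling ratios. The use of inverse branches, in a coordinate centred at the critical value, is familiar from Epstein's work on the Feigenbaum equation \cite{E}.

\subsubsection*{Open questions.}

\paragraph{Finer asymptotics.} For resonant pairs with $\alpha<2$ we determine $b_k$ only up to a bounded factor. For $\alpha>2$ we do not know whether $b_{2n+2}/b_{2n}$ converges.

\paragraph{Rigidity and dimension.} For $\alpha=1$, the paper \cite{KvS} also classifies the attracting Cantor sets up to differentiable conjugacy and shows that their dimension is zero. We do not address the classification for $\alpha>1$, the dimension for $1<\alpha\le2$, or the scaling in parameter space.

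\section{The setting of this paper}

Throughout, $1<\alpha<\beta$. We use the class $\Cl$ of \cite{KvS}. It consists of the continuous maps $f\colon[a_0,b_0]\to[a_0,b_0]$, where $a_0<0<b_0$, with the following properties.
\begin{enumerate}
\item $f(a_0)=f(b_0)=a_0$. Away from $0$ the map is $C^3$, its Schwarzian derivative satisfies $\Sch f\le0$, and $xf'(x)<0$.
\item $f(0)-f(x)\sim K_-|x|^\alpha$ as $x\uparrow0$ and $f(0)-f(x)\sim K_+x^\beta$ as $x\downarrow0$, where $K_\pm>0$.
\item There are nested intervals $I_k=[a_k,b_k]$ shrinking to $0$, with $f(a_k)=f(b_k)$, such that $f_k:=f^{2^k}$ maps $I_k$ unimodally into itself and the intervals $f^i(I_k)$, $0\le i<2^k$, have disjoint interiors. The orientation reversing fixed point of $f_k|I_k$ is $b_{k+1}$ for $k$ even and $a_{k+1}$ for $k$ odd.
\end{enumerate}
This class is non-empty \cite{KvS}. Since $|a_k|=o(b_k)$, we have $|I_k|\sim b_k$. If the larger exponent is on the left, one renormalization followed by a reflection brings us back to this class.

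\paragraph{Some notation.} We write $u\sim v$ if $u/v\to1$, $u\lesssim v$ if $u\le Cv$, and $u\approx v$ if $u\lesssim v\lesssim u$. All estimates are meant for sufficiently large indices, and are uniform in the points involved. The letters $c,C$ denote positive constants which may change from line to line. Constants depend only on $\alpha$ and $\beta$, except in the results specific to $\alpha\le2$, where they may depend on $f$.

\section{Statement of results}

\paragraph{The growth rate.} For $\alpha<2$ and each integer $N\ge0$, put
\begin{multline*}
\Phi_N(t)=(\alpha+1-\alpha t)\Big(1-(\alpha-1)\sum_{m=1}^N(\alpha t)^{-m}\Big)\\
-\frac{\alpha^{1-N}}{\beta}(2-t)-\alpha(\alpha-1)(t-1).
\end{multline*}
Let $\Lambda_N$ be the zero of $\Phi_N$ in $(1,\infty)$, and define
\begin{equation}\label{eq:Lambda}
\Lambda=\min_{N\ge0}\Lambda_N,\qquad
\rho=\frac{\beta\Lambda(\alpha+1-\alpha\Lambda)}{\alpha(2-\Lambda)},\qquad
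M=\Big\lfloor\frac{\log\rho}{\log\Lambda}\Big\rfloor .
\end{equation}
We call $(\alpha,\beta)$ \emph{resonant} if $\rho=\Lambda^M$. Lemma~\ref{lem:Lambda} shows that these numbers are well defined, that $1<\Lambda<2/\alpha$ and $M\ge1$, and that for each $\alpha$ at most countably many $\beta$ are resonant.

\paragraph{Scaling laws.} The following is our main result.

\begin{thm}\label{thm:main}
Let $1<\alpha<\beta$ and $f\in\Cl$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha<2$, there is $\Theta=\Theta(f)>0$ such that
$$b_{2n+1}\approx b_{2n}\approx\exp(-\Theta\Lambda^n).$$
\item If $\alpha=2$, then
$$\log\frac{b_{2n}}{b_{2n+1}}\sim\frac{\log n}{\beta},\qquad
\log\frac{b_{2n+1}}{b_{2n+2}}\sim\frac{n\log n}{2\beta},\qquad
\log\frac1{b_{2n}}\sim\frac{n^2\log n}{4\beta}.$$
\item If $\alpha>2$, there is $c=c(\alpha,\beta)>0$ such that $c\le b_{k+1}/b_k\le1-c$ for all large $k$.
\end{enumerate}
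\end{thm}

In case (i) we have $\Theta(f_2|I_2)=\Lambda\Theta(f)$. So, as for $\alpha=1$, the number $\Theta$ is not universal.

\paragraph{Exact asymptotics and renormalization limits.} Away from resonances, case (i) can be sharpened.

\begin{thm}\label{thm:sharp}
Let $f\in\Cl$, where $\alpha<2$ and $(\alpha,\beta)$ is not resonant. Then
$$b_{2n}\sim\Big(K_0^{-1}(\alpha^{M+1}\beta)^{\alpha+\alpha^{M+1}}\prod_{m=2}^M\alpha^{\alpha^m}\Big)^{1/(\beta-\alpha)}\exp(-\Theta\Lambda^n)$$
and $b_{2n+1}\sim\lambda b_{2n}$, where $\lambda\in(0,1)$ solves $\lambda^\beta+\lambda^{1/\alpha^M}=1$. Moreover, uniformly for $x\in[0,1]$,
$$\frac{f_{2n}(b_{2n}x)}{b_{2n}}\to(1-x^\beta)^{\alpha^M},\qquad
\frac{f_{2n}(a_{2n}x)}{b_{2n}}\to(1-x^\alpha)^{\alpha^M}.$$
\end{thm}

\begin{remark}
Setting $\alpha=1$ in these formulas gives $\Lambda=2$ and recovers \eqref{eq:KvS}, whatever the value of $M$. For $(\alpha,\beta)=(3/2,2)$ one finds $\Lambda=(33+\sqrt{249})/42=1.161\ldots$ and $M=2$, so the right branch converges to $(1-x^2)^{9/4}$.
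\end{remark}

\paragraph{Hausdorff dimension of the attracting Cantor set.} This dimension is zero when $\alpha=1$ \cite{KvS}. That property also fails beyond the transition.

\begin{thm}\label{thm:dim}
If $2<\alpha<\beta$ and $f\in\Cl$, then the closure of the orbit of $0$ has positive Hausdorff dimension.
\end{thm}

\section{Some background material}

Inverse branches of $f$ have non-negative Schwarzian derivative, and this property is preserved under composition. We need the following standard facts; see \cite[Chapter IV]{dMvS}.

\begin{lemma}[Koebe inequalities]\label{lem:koebe}
Let $g$ be a $C^3$ diffeomorphism on $(a,b)$ with $\Sch g\ge0$. For $a<u<v<b$,
\begin{gather}
\Big(\frac{u-a}{v-a}\Big)^2\le\frac{g'(v)}{g'(u)}\le\Big(\frac{b-u}{b-v}\Big)^2,\label{eq:K1}\\
g'(u)g'(v)\ge\Big(\frac{g(v)-g(u)}{v-u}\Big)^2.\label{eq:K2}
\end{gather}
Moreover, $g$ does not increase the cross-ratio $|J|\,|L\cup J\cup R|/(|L|\,|R|)$ of three consecutive intervals $L,J,R$.
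\end{lemma}

Both displayed inequalities follow from the concavity of $|g'|^{-1/2}$.

Multiplying the coordinate by $K_0^{1/(\beta-\alpha)}$, \emph{we assume from now on that $K_0=1$}. Put
$$h_0(x)=\frac{f(0)-x}{K_-},\qquad p=h_0\circ f,\qquad P(t)=p(t),\quad Q(t)=p(-t)\quad(t\ge0).$$
Then, as $t\downarrow0$,
\begin{equation}\label{eq:power}
P(t)\sim t^\beta,\qquad Q(t)\sim t^\alpha,\qquad P'(t)\sim\beta t^{\beta-1},\qquad Q'(t)\sim\alpha t^{\alpha-1}.
\end{equation}
For the last two relations, note that $|f'|^{-1/2}$ is convex on each side of $0$. So $P'$ and $Q'$ are monotone near $0$, and lie between the difference quotients over $[(1-\epsilon)t,t]$ and $[t,(1+\epsilon)t]$. We use \eqref{eq:power} without further mention.

Finally, let
$$v_k=f_k(0),\quad r_n=v_{2n},\quad s_n=-v_{2n+1},\quad y_k=p(v_k),\quad \pi_k=p(a_k)=p(b_k).$$
The extremal value $v_k$ lies in $I_k$, beyond the orientation reversing fixed point of $f_k$. Hence $r_n,s_n>0$ and $\pi_{k+1}<y_k\le\pi_k$.

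\section{The smallest interval argument}

The next lemma is a version of a classical argument, see \cite[Chapter VI]{dMvS}, which is also the starting point of \cite{KvS}.

\begin{lemma}\label{lem:smallest}
$\pi_k\le\frac34y_{k-1}$ for all large $k$.
\end{lemma}

\begin{proof}
The intervals $\Delta_i=f^i(I_k)$, $1\le i\le2^k$, have disjoint interiors. The rightmost is $\Delta_1$ and the leftmost is $\Delta_2$. Let $\Delta'=\Delta_{1+2^{k-1}}$. Then $h_0(\Delta_1)=[0,\pi_k]$ and $h_0(\Delta')=[\pi_k,y_{k-1}]$, so we must show that $|\Delta_1|\le3|\Delta'|$. Let $\Delta_m$ be a shortest interval. The claim is clear if $m=1$. It also holds if $m=2$, because $f$ is almost affine on $\Delta_1\cup\Delta'$.

Let $m\ge3$, and let $T\supset\Delta_1$ be the maximal interval on which $f^{m-1}$ is monotone. Let $T'$ be a component of $T\setminus\Delta_1$, with outer endpoint $e$. If $e\in\partial I_0$, then $f^{m-1}(e)=a_0$, so $f^{m-1}(T')$ covers $\Delta_2$. Otherwise $f^i(e)=0$ for some $i\le m-2$. Then $f^i(T')$ covers one side of $I_k$, so $f^{m-1}(T')$ covers $\Delta_{m-1-i}$. Thus $T$ contains intervals $L$ and $R$, adjacent to $\Delta_1$ on the left and right, whose images under $f^{m-1}$ have length $|\Delta_m|$. The cross-ratio inequality gives $|\Delta_1|\le3|L|$.

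It remains to see that $L\subset\Delta'$. If not, then $L\supsetneq\Delta'$ and $f^{m-1}$ is monotone on $\Delta'$. As $\Delta_{2^k}$ contains $0$ in its interior, this forces $m\le2^{k-1}$. But then $\Delta_{m+2^{k-1}}$ is shorter than $\Delta_m$, a contradiction.
\end{proof}

From this lemma, and from $Q(s_n)<P(r_n)$ and $\alpha<\beta$, we get
\begin{equation}\label{eq:apriori}
\frac{r_{n+1}}{r_n},\ \frac{s_{n+1}}{s_n},\ \frac{b_{2n+1}}{r_n},\ \frac{b_{k+1}}{b_k}\ \le1-c,\qquad \frac{s_n}{r_n}\to0.
\end{equation}

\section{Bounds for the inverse branches}\label{sec:bounds}

This section applies to all $1<\alpha<\beta$.

\subsection{The inverse branches}

Let $p_k^{-1}$ be the branch of $p^{-1}$ with values on the same side of $0$ as $v_k$, and define
\begin{equation}\label{eq:h}
h_{k+1}=h_k\circ p_k^{-1}\circ h_k,\qquad z_k=h_k(0).
\end{equation}
Up to the affine map $h_0$, the map $h_k$ is the inverse of the first entry map from the critical value to $I_k$. Let $D_k\supset I_k$ be the closed interval between $v_{k-1}$ and $v_{k-2}$, where $v_{-1}=a_0$ and $v_{-2}=b_0$.

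\begin{lemma}\label{lem:h}
The map $h_k$ is continuous and strictly monotone on $D_k$, and is a diffeomorphism with $\Sch h_k\ge0$ on its interior. Moreover $h_k\circ f_k=p$ on $I_k$, and
\begin{equation}\label{eq:chain}
y_{k+1}\le\pi_{k+1}<z_k<y_k.
\end{equation}
\end{lemma}

\begin{proof}
The points $v_k$ and $f_k(v_k)=v_{k+1}$ have opposite signs. So $f_k$ has a zero between its orientation reversing fixed point and $v_k$, and \eqref{eq:chain} follows from $h_k\circ f_k=p$.

The other statements are clear for $k=0$; assume them up to $k$. Then $h_k(v_k)=0$. Also $h_k(v_{k-1})\le p(v_{k-2})$: this is an equality for $k=0$, and $h_k(v_{k-1})=z_{k-1}$ for $k\ge1$. Hence $p_k^{-1}\circ h_k$ maps $D_{k+1}$ into the interval between $0$ and $v_{k-2}$, which gives the statements on $D_{k+1}$. If $x\in I_{k+1}$, then $f_k(x)$ is on the same side as $v_k$, so
$$h_{k+1}(f_{k+1}(x))=h_k\big(p_k^{-1}(p(f_k(x)))\big)=h_k(f_k(x))=p(x).\qedhere$$
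\end{proof}

We write $G_n=h_{2n+1}$, $H_n=h_{2n}$ and $Z_n=G_n(0)=z_{2n+1}$. So $G_n$ is increasing on $[-s_{n-1},r_n]$, the map $H_{n+1}$ is decreasing on $[-s_n,r_n]$, and
\begin{gather*}
G_n(-s_n)=0,\qquad G_n(r_{n+1})=Q(s_n),\\
H_{n+1}(r_{n+1})=0,\qquad H_{n+1}(-s_{n+1})=P(r_{n+1}).
\end{gather*}
Define the increasing maps
$$w_n(x)=Q^{-1}(G_n(x))/s_n,\qquad B_n(w)=H_{n+1}\big(P^{-1}(G_n(-s_nw))\big).$$
Then \eqref{eq:h} becomes
\begin{equation}\label{eq:step}
H_{n+1}(x)=G_n(-s_nw_n(x)),\qquad G_{n+1}=B_n\circ w_n.
\end{equation}
The map $w_n$ sends $[-s_n,r_{n+1}]$ onto $[0,1]$. Put $\omega_n=w_n(0)$ and $w_n^*=w_n(-s_{n+1})$. Then $0<w_n^*<\omega_n$, $B_n(w_n^*)=0$ and $B_n(1)=z_{2n+2}$.

The main point is that $B_n$ is a diffeomorphism with $\Sch B_n\ge0$ on the very long interval $(-r_n/s_n,1)$. Indeed, $G_n$ maps $(-s_n,r_n)$ onto $(0,z_{2n})$, and $z_{2n}<P(r_n)$. By \eqref{eq:K1} and \eqref{eq:apriori}, $B_n$ is therefore almost convex:
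\begin{equation}\label{eq:convex}
1-o(1)\le\frac{B_n'(w')}{B_n'(w)}\le\frac1{(1-w')^2}\qquad(0\le w\le w'<1).
\end{equation}

We measure $G_n$ on the positive axis by
$$L_n(x)=\log\frac{G_n(x)}{Z_n},\qquad E_n(x)=\frac{xG_n'(x)}{G_n(x)},$$
and we follow the three numbers
$$\ell_n=L_n(r_{n+1})=\log\frac{Q(s_n)}{Z_n},\qquad \delta_n=\log\frac{Z_n}{Q(s_{n+1})},\qquad\kappa_n=-\log E_n(r_{n+1}).$$
We also put $R_n=-\log r_n$, $S_n=-\log s_n$ and $U_n=-\log G_n'(0)$. For small $x>0$, let $j(x)$ be the index $j$ with $s_j\le x<s_{j-1}$, and let $N_n=n-j(r_{n+1})$.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}\label{subsec:sketch}

At a given point $x>0$, the map $G_n$ is roughly affine until $n=j(x)$. Each later step takes an $\alpha$-th root and then applies an almost convex map. The chain rule at $0$ gives
$$\alpha\ell_{n+1}=2\ell_n+\alpha\kappa_n-(\alpha-1)\delta_n+O(1),$$
and the ratio $2/\alpha$ here is the source of the transition. The difficulty is to control $\kappa_n$, which records the distortion accumulated over $N_n$ steps.

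For $\alpha<2$, convexity forces $N_n$ to be bounded (\S\ref{subsec:growth}). We then obtain a piecewise linear recursion, which we solve by a maximum principle. For $\alpha\ge2$ we bound $\kappa_{n+1}$ using a two-point function which can only increase from one level to the next (\S\ref{subsec:two}). For $\alpha>2$ this shows that a combination of $\ell_n$ and $\kappa_n$ contracts. For $\alpha=2$ it leads to $\kappa_n\sim\delta_n\sim\log n$.

\subsection{Separation of the left and right scales}

\begin{lemma}\label{lem:sep}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $s_n/r_{n+1}\to0$.
\item $G_n'\approx Z_n/s_n$ on $[-s_n,s_{n-1}]$, and $E_n\lesssim1$ on $(0,r_{n+1}]$.
\item $\omega_n\le(1-c)w_n(s_n)\le1-c$.
\item $z_{2n+2}\approx r_{n+1}^\beta\approx b_{2n+2}^\beta\approx Z_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $r_{n+1}/s_n$ is bounded along a subsequence. Along it, \eqref{eq:K1} and \eqref{eq:apriori} give $G_n'\approx Q(s_n)/s_n$ on $[-s_n,r_{n+1}]$. Hence
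$$(1-\omega_n)Q(s_n)\gtrsim Q(s_n)-Q(s_n\omega_n)=G_n(r_{n+1})-G_n(0)\approx r_{n+1}Q(s_n)/s_n.$$
On the other hand, $P(r_{n+1})>z_{2n+2}=G_n(-s_n\omega_n)\approx(1-\omega_n)Q(s_n)$. So $r_{n+1}^{\beta-1}\gtrsim s_n^{\alpha-1}$, which is impossible since $r_{n+1}\lesssim s_n\to0$ and $\beta>\alpha$.

(b) By (a), $s_{n-1}/r_n\to0$. So \eqref{eq:K1} bounds the distortion of $G_n$ on $[-s_n,s_{n-1}]$. It also gives $G_n'(x)\lesssim G_n'(u)$ for $0\le u\le x\le r_{n+1}$, whence $xG_n'(x)\lesssim G_n(x)$.

(c) By (b), $G_n(s_n)\ge(1+c)Z_n$, and by (a), $w_n(s_n)\le1$.

(d) By (b) and (c), $z_{2n+2}=G_n(-s_n\omega_n)\approx Z_n$. Now use \eqref{eq:chain}.
\end{proof}

It follows that $N_n\ge0$, $\ell_n\ge c$ and $\kappa_n\ge-C$. Lemma~\ref{lem:smallest} and \eqref{eq:chain} give $\delta_n\ge\log\frac43$. We also have
\begin{align}
\alpha(S_{n+1}-S_n)&=\ell_n+\delta_n+o(1),&\beta(R_{n+2}-R_{n+1})&=\delta_n+\ell_{n+1}+O(1),\label{eq:incr}\\
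\beta R_{n+1}&=\alpha S_n+\ell_n+O(1),&U_n&=(\alpha-1)S_n+\ell_n+O(1),\label{eq:levels}
\end{align}
and, for $j=j(x)$,
\begin{equation}\label{eq:entry}
E_j(x)\approx1,\qquad L_j(x)=\log(x/s_j)+O(1).
\end{equation}

\subsection{Passing from one level to the next}

\begin{lemma}\label{lem:step}
For $0<x<r_{n+1}$ and $w=w_n(x)$,
\begin{equation}\label{eq:E}
1-o(1)\le\frac{\alpha E_{n+1}(x)}{E_n(x)}\le\frac{1+o(1)}{(1-\omega_n/w)(1-w)^2}.
\end{equation}
For $s_n\le x<r_{n+1}$,
\begin{equation}\label{eq:L}
-C\le L_{n+1}(x)-L_n(x)/\alpha-(S_{n+1}-S_n)\le\kappa_n+C.
\end{equation}
Furthermore,
\begin{gather}
r_{n+1}|H_{n+1}'(r_{n+1})|\approx B_n'(\omega_n)\approx Z_ne^{-\kappa_n},\label{eq:Bprime}\\
U_{n+1}-U_n=\ell_n/\alpha+\kappa_n+O(1),\label{eq:U}\\
\alpha\ell_{n+1}=2\ell_n+\alpha\kappa_n-(\alpha-1)\delta_n+O(1).\label{eq:main}
\end{gather}
\end{lemma}

\begin{proof}
We have $xw_n'(x)/w\sim E_n(x)/\alpha$. So the middle term of \eqref{eq:E} is asymptotic to $wB_n'(w)/B_n(w)$. Since $B_n(w)=\int_{w_n^*}^wB_n'$, the bounds \eqref{eq:E} follow from \eqref{eq:convex}.

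With $r=r_{n+1}$, the chain rule gives
\begin{equation}\label{eq:chainrule}
\begin{gathered}
r|H_{n+1}'(r)|\sim\frac{s_nG_n'(-s_n)E_n(r)}{\alpha},\qquad
B_n'(w_n^*)=\frac{|H_{n+1}'(r)|\,s_nG_n'(-s_nw_n^*)}{P'(r)},\\
G_{n+1}'(0)\sim\frac{B_n'(\omega_n)\,\omega_n\,G_n'(0)}{\alpha Z_n}.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:sep}(c) and \eqref{eq:convex}, $B_n'(w_n^*)\approx B_n'(\omega_n)$. So the first line and Lemma~\ref{lem:sep} give \eqref{eq:Bprime}. The second line gives \eqref{eq:U}, because $\omega_n\sim e^{-\ell_n/\alpha}$. Substituting \eqref{eq:levels} and \eqref{eq:incr} in \eqref{eq:U} gives \eqref{eq:main}.

Now let $x\ge s_n$. Then $w-\omega_n\gtrsim w$, so $B_n(w)\gtrsim wB_n'(\omega_n)$. If $w\le1/2$ then $B_n(w)\lesssim wB_n'(\omega_n)$. Otherwise $B_n(w)\le Z_n\lesssim e^{\kappa_n}wB_n'(\omega_n)$. Dividing these bounds by $Z_{n+1}\approx s_{n+1}G_{n+1}'(0)\approx B_n'(\omega_n)\omega_ns_{n+1}/s_n$, and using $w/\omega_n\sim e^{L_n(x)/\alpha}$, we obtain \eqref{eq:L}.
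\end{proof}

In particular, \eqref{eq:entry} and \eqref{eq:E} give
\begin{equation}\label{eq:crude}
E_n(x)\gtrsim(\alpha+o(1))^{-(n-j(x))}\quad(s_n\le x\le r_{n+1}),\qquad \kappa_n\le C(N_n+1).
\end{equation}

\subsection{A lower bound for the growth of $G_n$}\label{subsec:growth}

\begin{lemma}\label{lem:growth}
There is $\vartheta>1$ such that, for $s_n\le x\le r_{n+1}$,
$$E_n(x)e^{L_n(x)}\gtrsim\vartheta^{\,n-j(x)}(x/s_n)^{2-\alpha}.$$
In particular,
\begin{equation}\label{eq:growth}
\ell_n\ge cN_n+(2-\alpha)(S_n-R_{n+1})-C.
\end{equation}
\end{lemma}

\begin{proof}
Let $j=j(x)$ and $t_i=G_i'(x)/G_i'(0)$, so that $t_j\approx1$. For $j\le i<n$ we have $w_i(x)<1$, so \eqref{eq:step} and \eqref{eq:convex} give
$$\frac{t_{i+1}}{t_i}=\frac{B_i'(w_i(x))}{B_i'(\omega_i)}\cdot\frac{Q'(s_i\omega_i)}{Q'(s_iw_i(x))}\ge(1-o(1))\,\omega_i^{\alpha-1}.$$
Since $Q(s_i\omega_i)=Z_i\ge\frac43Q(s_{i+1})$, the right side is at least $\vartheta(s_{i+1}/s_i)^{\alpha-1}$, for any fixed $\vartheta<(4/3)^{1-1/\alpha}$. As $s_j\le x$, we get $t_n\gtrsim\vartheta^{n-j}(s_n/x)^{\alpha-1}$. Finally, $E_n(x)e^{L_n(x)}=xG_n'(x)/Z_n\approx t_nx/s_n$.
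\end{proof}

\subsection{A two-point function}\label{subsec:two}

For a diffeomorphism $g$ and $0<x<x'$, let
$$\Pi[g](x,x')=\frac{xx'g'(x)g'(x')}{(g(x')-g(x))^2}.$$
By \eqref{eq:K2}, this does not decrease when $g$ is post-composed with a map of non-negative Schwarzian derivative. So by \eqref{eq:h}, $\Pi[h_k](x,x')$ is non-decreasing in $k$ as long as it is defined, and it is at least $\Pi[h_0](x,x')\ge x/x'$.

When the level $n$ is understood, we write $r=r_{n+1}$ and, for $0<x<r$,
$$H=H_{n+1}/Z_n,\qquad\Pi(x)=\Pi[H](x,r),\qquad\chi(x)=x|H'(x)|/H(x).$$

\begin{lemma}\label{lem:two}
Let $0<x<r$, $j=j(x)$ and $0\le m\le n-j$. Then
$$\Pi(x)\gtrsim E_j(r)\,(\alpha+o(1))^{-2m}\,(x/r)^{C\alpha^{-m}}.$$
\end{lemma}

\begin{proof}
Put $F_i=E_i(x)E_i(r)$ and $d_i=\log(G_i(r)/G_i(x))$. We claim that for $j\le i<n$ and $0\le t\le1$,
\begin{equation}\label{eq:interp}
F_{i+1}e^{-td_{i+1}}\ge(\alpha+o(1))^{-2}F_ie^{-td_i/\alpha}.
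\end{equation}
By taking geometric means, it suffices to prove this for $t=0$ and $t=1$. For $t=0$ it follows from \eqref{eq:E}. For $t=1$, let $w=w_i(x)$ and $w'=w_i(r)$. Then
$$F_{i+1}e^{-d_{i+1}}\sim\alpha^{-2}F_i\,\frac{ww'B_i'(w)B_i'(w')}{B_i(w')^2}.$$
By \eqref{eq:K2}, $B_i'(w)B_i'(w')$ is at least the square of the mean slope of $B_i$ on $[w,w']$. By \eqref{eq:convex}, this slope is at least $1-o(1)$ times the mean slope on $[w_i^*,w']$, which exceeds $B_i(w')/w'$. As $w/w'\sim e^{-d_i/\alpha}$, this proves \eqref{eq:interp}.

Applying \eqref{eq:interp} with $t=1,\alpha^{-1},\dots,\alpha^{1-m}$ gives
$$\Pi(x)\ge\Pi[G_{j+m}](x,r)\ge F_{j+m}e^{-d_{j+m}}\ge(\alpha+o(1))^{-2m}F_je^{-\alpha^{-m}d_j}.$$
Finally, $E_j(x)\approx1$, and $d_j\lesssim\log(r/x)$ because $E_j\lesssim1$.
\end{proof}

The next lemma turns lower bounds for $\Pi$ into upper bounds for $\kappa_{n+1}$.

\begin{lemma}\label{lem:exit}
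Let $x_1=r_{n+2}$ and $x_2=P^{-1}(H_{n+1}(x_1))$. Then $x_1<x_2<r$, and:
\begin{enumerate}[label=(\alph*)]
\item $e^{-\kappa_{n+1}}\approx\chi(x_1)\chi(x_2)$;
\item $H(x)\gtrsim(1-x/r)e^{-\kappa_n}$ for $0<x<r$;
\item $\chi(x)\approx\Pi(x)H(x)e^{\kappa_n}$ and $\chi(x)\gtrsim\min(1,\Pi(x))$ for $0<x<r$;
\item $H(x_2)=e^{-\delta_n}$ and $(x_2/r)^\beta\approx H(x_1)\gtrsim e^{-\min(\delta_n,\kappa_n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The decreasing map $P^{-1}\circ H_{n+1}$ fixes $b_{2n+3}>x_1$, and $H_{n+1}(0)<P(r)$. So $x_1<x_2<r$. Part (a) is the chain rule for $G_{n+1}=H_{n+1}\circ P^{-1}\circ H_{n+1}$ at $x_1$.

By \eqref{eq:K1}, \eqref{eq:apriori} and \eqref{eq:Bprime}, we have $r|H'|\approx e^{-\kappa_n}$ on $[r/2,r]$. Since $H(r)=0$, this gives (b), the first half of (c), and $\chi\gtrsim1$ on $[r/2,r)$. For $x\le r/2$, the second half of (c) follows from the first half and (b).

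Finally, $H_{n+1}(x_2)=G_{n+1}(r_{n+2})=Q(s_{n+1})$. Together with (b) and $H(x_1)>H(x_2)$, this gives (d).
\end{proof}

\section{Scaling laws and renormalization limits when $\alpha<2$}

\paragraph{A piecewise linear recursion.}
By \eqref{eq:levels},
\begin{equation}\label{eq:gap}
S_n-R_{n+1}=(1-\alpha/\beta)S_n-\ell_n/\beta+O(1).
\end{equation}
Since $\alpha<2$, inequality \eqref{eq:growth} now gives $\ell_n\gtrsim S_n$, and so $S_{n+1}\ge(1+c)S_n$ by \eqref{eq:incr}. On the other hand, $S_{n-N_n}\ge R_{n+1}\gtrsim S_n$. Hence $N_n\le N_*$ for some integer $N_*$, which we are free to enlarge. By \eqref{eq:crude}, $\kappa_n=O(1)$.

For $0\le N\le N_*$, put
\begin{align*}
\mathcal L_n^N&=\sum_{m=0}^{N-1}\alpha^{-m}(S_{n-m}-S_{n-m-1})+\alpha^{-N}(S_{n-N}-R_{n+1})\\
&=S_n-(\alpha-1)\sum_{m=1}^N\alpha^{-m}S_{n-m}-\alpha^{-N}R_{n+1}.
\end{align*}
Applying \eqref{eq:entry} and \eqref{eq:L} at $x=r_{n+1}$ gives $\ell_n=\mathcal L_n^{N_n}+O(1)$. The difference $\mathcal L_n^{N}-\mathcal L_n^{N-1}$ has the sign of $R_{n+1}-S_{n-N}$, so $N=N_n$ minimizes $\mathcal L_n^N$.

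By \eqref{eq:U} and \eqref{eq:levels}, the following hold up to bounded errors:
\begin{equation}\label{eq:inU}
\begin{gathered}
\ell_n=\alpha(U_{n+1}-U_n),\qquad(\alpha-1)S_n=(\alpha+1)U_n-\alpha U_{n+1},\\
(\alpha-1)\beta R_{n+1}=\alpha(2U_n-U_{n+1}).
\end{gathered}
\end{equation}
Substituting, we find $(\alpha-1)(\mathcal L_n^N-\ell_n)=(\mathcal D_NU)_n+O(1)$, where
$$(\mathcal D_NU)_n=\sigma_NU_n+\Big(\alpha^2-\frac{\alpha^{1-N}}{\beta}\Big)(U_n-U_{n+1})+\sum_{m=1}^Nq_{N,m}(U_n-U_{n-m}).$$
Here $\sigma_N=\alpha^{-N}(1-\alpha/\beta)$, $q_{N,m}=(\alpha-1)\alpha^{1-m}$ for $m<N$, and $q_{N,N}=(\alpha^2-1)\alpha^{-N}$. All the coefficients in this expression are positive. We have shown that
\begin{equation}\label{eq:bellman}
\min_{0\le N\le N_*}(\mathcal D_NU)_n=O(1).
\end{equation}
The same substitution shows that $\mathcal D_N$ sends the sequence $t^n$ to $\Phi_N(t)t^n$.

\begin{lemma}\label{lem:Lambda}
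The numbers in \eqref{eq:Lambda} are well defined, $1<\Lambda<2/\alpha$ and $M\ge1$. We have $\Phi_N(\Lambda)\ge0$ for all $N$, with equality for $N=M-1$. For each $\alpha$, at most countably many $\beta$ are resonant.
\end{lemma}

\begin{proof}
The formula for $\mathcal D_N$ shows that $\Phi_N$ is concave on $(0,\infty)$, is positive at $1$, and tends to $-\infty$ at infinity. So it has a unique zero $\Lambda_N>1$. As $N\to\infty$,
$$\Phi_N(t)\to\frac{\alpha^2(t-1)(2-\alpha t)}{\alpha t-1}\qquad(t>1),$$
so $\Lambda_N\to2/\alpha$. Also $\Phi_N(2/\alpha)=(\alpha-1)\big((\alpha-1)2^{-N}-2\alpha^{-N}/\beta\big)$ is negative for large $N$. Hence the minimum $\Lambda$ is attained, $1<\Lambda<2/\alpha$, and $\min_N\Phi_N(\Lambda)=0$.

From $\Phi_0(\Lambda)\ge0$ we get $\rho>\Lambda$, so $M\ge1$. The difference
$$\Phi_N(\Lambda)-\Phi_{N-1}(\Lambda)=(\alpha-1)\alpha^{-N}\Big(\frac{\alpha(2-\Lambda)}{\beta}-\frac{\alpha+1-\alpha\Lambda}{\Lambda^N}\Big)$$
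has the sign of $\Lambda^{N+1}-\rho$. So $\Phi_N(\Lambda)$ is smallest at $N=M-1$.

In the resonant case, the equations $\rho=\Lambda^M$ and $\Phi_{M-1}(\Lambda)=0$ reduce to
$$\Lambda=\frac{2(\alpha^{M-1}\beta-1)}{\alpha^M\beta-1},\qquad\beta+\alpha^{-M}=2\Lambda^{M-1}.$$
For fixed $\alpha$ and $M$, these have finitely many solutions $\beta$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(i).}
Take $N_*\ge M$, and let \eqref{eq:bellman} hold for $n\ge n_0$. Note that $U_n\to\infty$ by \eqref{eq:levels}. For a large $n_1$, put $\theta=U_{n_1}\Lambda^{-n_1}>0$, and consider $W_n=U_n-\theta\Lambda^n$ for $n_0-N_*\le n\le n_1$. Then $W_{n_1}=0$ and
$$(\mathcal D_NU)_n=(\mathcal D_NW)_n+\theta\,\Phi_N(\Lambda)\Lambda^n.$$
If $W$ attains a positive maximum at some $n\in[n_0,n_1)$, then $(\mathcal D_NU)_n\ge\sigma_{N_*}W_n$ for every $N\le N_*$. If it attains a negative minimum at such an $n$, then $(\mathcal D_{M-1}U)_n\le\sigma_{M-1}W_n$. In both cases \eqref{eq:bellman} bounds $|W_n|$. Taking account of the indices below $n_0$, we get
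$$|U_n-\theta\Lambda^n|\le C(1+\theta)\qquad(n_0\le n\le n_1),$$
with $C$ independent of $n_1$. Using this for one fixed $n$ with $\Lambda^n>2C$ shows that $\theta$ stays bounded as $n_1\to\infty$. Passing to a limit along a subsequence, we obtain
\begin{equation}\label{eq:Usol}
U_n=\theta\Lambda^n+O(1)
\end{equation}
for a fixed $\theta$, which is positive because $U_n\to\infty$. By \eqref{eq:inU}, there is $\Theta>0$ with
\begin{equation}\label{eq:RS}
R_n=\Theta\Lambda^n+O(1),\qquad S_n=\rho\,\Theta\Lambda^n+O(1).
\end{equation}
By Lemma~\ref{lem:sep}(d), $b_{2n}\approx r_n$. Finally, Lemma~\ref{lem:exit}(b) and \eqref{eq:apriori} give $P(b_{2n+3})=H_{n+1}(b_{2n+3})\gtrsim Z_n$, so $b_{2n+3}\approx b_{2n+2}$.\qed

\paragraph{Proof of Theorem~\ref{thm:sharp}: the renormalization limit.}
Fix $\xi\in(0,1]$, and let $x=\xi r_{n+1}$ and $j=n-M+1$. As $\Lambda^M<\rho<\Lambda^{M+1}$, it follows from \eqref{eq:RS} that $x/s_j\to\infty$ and $x/s_{j-1}\to0$. By \eqref{eq:K1}, the distortion of $G_j$ on $[-s_j,x]$ tends to $1$. So
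$$E_j(x)\to1,\qquad L_j(x)=\log(x/s_j)+o(1).$$

Let $j\le i<n$. By \eqref{eq:L} we have $L_i(x)\to\infty$, so $\omega_i/w_i(x)\to0$. Also $w_i(x)\to0$, because $E_i\gtrsim1$ on $[x,r_{i+1}]$ by \eqref{eq:crude} and $r_{i+1}/x\to\infty$. Thus \eqref{eq:E} gives $E_n(x)\to\alpha^{1-M}$. Integrating in $\xi$, we get $w_n(\xi r_{n+1})\to\xi^{1/\alpha^M}$.

Since $s_n/s_{n-1}\to0$, we have $G_n'\sim Z_n/s_n$ on $[-s_n,0]$. Also $\omega_n\to0$. So \eqref{eq:step} gives
$$H_{n+1}(\xi r_{n+1})/Z_n\to1-\xi^{1/\alpha^M}\qquad(0\le\xi\le1).$$
In particular $z_{2n+2}\sim Z_n$, so $r_{n+1}^\beta\sim b_{2n+2}^\beta\sim Z_n$ by \eqref{eq:chain}. The identity $H_{n+1}\circ f_{2n+2}=p$ now gives both limits in the theorem. They are uniform because the functions are monotone. Since $b_{2n+1}$ is the fixed point of the right branch of $f_{2n}$, we also get $b_{2n+1}/b_{2n}\to\lambda$.

\paragraph{Proof of Theorem~\ref{thm:sharp}: the constant.}
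We show that all the bounded errors above converge. By the previous paragraph, the errors in \eqref{eq:levels} are $o(1)$. From \eqref{eq:chainrule} and \eqref{eq:convex} we get $B_n'(\omega_n)\sim Z_n/(\alpha^M\beta)$, and then
\begin{equation}\label{eq:Uexact}
U_{n+1}-U_n=\ell_n/\alpha+\log(\alpha^{M+1}\beta)+o(1).
\end{equation}
For $x=r_{n+1}$ and $j\le i<n$, we have $G_{i+1}(x)\sim B_i'(\omega_i)w_i(x)$ and $Z_{i+1}\sim B_i'(\omega_i)\omega_is_{i+1}/(\alpha s_i)$. So the middle term of \eqref{eq:L} at level $i$ tends to $\log\alpha$, and
\begin{equation}\label{eq:Lexact}
\ell_n=\mathcal L_n^{M-1}+\sum_{m=0}^{M-2}\alpha^{-m}\log\alpha+o(1).
\end{equation}
Hence $(\mathcal D_{M-1}U)_n$ converges to some number $d$.

The sequence $W_n=U_n-\theta\Lambda^n$ is bounded by \eqref{eq:Usol}, and $\mathcal D_{M-1}W=\mathcal D_{M-1}U$. Evaluating this along subsequences which realize the upper and lower limits of $W_n$ gives
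$$\sigma_{M-1}\limsup W_n\le d\le\sigma_{M-1}\liminf W_n.$$
So $W_n$ converges. Therefore each of $\ell_n,S_n,R_n$ is a multiple of $\Lambda^n$ plus a convergent sequence. By \eqref{eq:Uexact}, \eqref{eq:levels} and \eqref{eq:Lexact}, the three limits $\bar\ell,\bar S,\bar R$ satisfy
$$\bar\ell=-\alpha\log(\alpha^{M+1}\beta)=\beta\bar R-\alpha\bar S=\alpha^{1-M}(\bar S-\bar R)+\sum_{m=0}^{M-2}\alpha^{-m}\log\alpha.$$
Thus $(\beta-\alpha)\bar R=(1+\alpha^M)\bar\ell-\sum_{m=2}^M\alpha^m\log\alpha$. Since $b_{2n}\sim r_n\sim\exp(-\bar R-\Theta\Lambda^n)$, this is the stated formula when $K_0=1$. Undoing the normalization multiplies $b_{2n}$ by $K_0^{-1/(\beta-\alpha)}$.\qed

\section{Scaling laws when $\alpha=2$}

Now \eqref{eq:main} reads
\begin{equation}\label{eq:main2}
\ell_{n+1}=\ell_n+\kappa_n-\delta_n/2+O(1).
\end{equation}
We shall show that $\kappa_n\sim\delta_n\sim\log n$. We use the notation of \S\ref{subsec:two}.

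\paragraph{Step 1: polynomial bounds.}
By \eqref{eq:growth}, $N_n+1\lesssim\ell_n$. Let $j=j(r)=n-N_n$. For $j\le i<n$ we have $\ell_i\ge L_i(r)$, so \eqref{eq:L} and \eqref{eq:incr} give
\begin{equation}\label{eq:Lmono}
L_{i+1}(r)\ge L_i(r)+\delta_i/2-C.
\end{equation}
Hence $L_i(r)\le\ell_n+CN_n\lesssim\ell_n$ for $j\le i\le n$. By \eqref{eq:entry} and \eqref{eq:L}, $S_j-R_{n+1}\le L_j(r)+C$ and $S_{i+1}-S_i\le L_{i+1}(r)+C$. Summing, and using \eqref{eq:gap}, which holds for every $\alpha$, we get
\begin{equation}\label{eq:SN}
S_n\lesssim(N_n+1)\ell_n\lesssim\ell_n^2.
\end{equation}
As $S_{n+1}-S_n\ge\ell_n/2$, it follows that $\sqrt{S_{n+1}}\ge\sqrt{S_n}+c$. So $\ell_n\gtrsim\sqrt{S_n}\gtrsim n$.

In the other direction, $\kappa_n\le Cn$ by \eqref{eq:crude}. So \eqref{eq:main2} gives $\ell_{n+1}\le\ell_n+Cn$ and $\delta_n\lesssim\ell_n$. Thus $\ell_n\lesssim n^2$ and $S_n\lesssim n^3$, and by \eqref{eq:incr},
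\begin{equation}\label{eq:Rincr}
n\lesssim R_{n+2}-R_{n+1}\lesssim\ell_n.
\end{equation}
Each of the last $\lfloor\sqrt n\rfloor$ increments of $S$ before time $n$ is at least $\ell_n/2-Cn^{3/2}$. So $\sqrt n\,\ell_n\lesssim S_n+n^2\lesssim S_n$, and \eqref{eq:SN} gives
\begin{equation}\label{eq:Nlarge}
N_n\gtrsim\sqrt n.
\end{equation}
Finally, $R_n\gtrsim S_{n-1}+\ell_{n-1}\gtrsim S_n$ by \eqref{eq:levels} and \eqref{eq:incr}. Therefore
\begin{equation}\label{eq:spacing}
s_i\le r_n\quad\Longrightarrow\quad S_i\gtrsim S_n,\qquad i\gtrsim n^{2/3},\qquad S_{i+1}-S_i\gtrsim n.
\end{equation}

\paragraph{Step 2: near $r$, the map $H$ is roughly logarithmic.}
Write $T(t)=[re^{-t},re^t]$ and fix $\epsilon\in(0,1/2)$. We claim that
\begin{equation}\label{eq:harnack}
x|H'(x)|=n^{o(1)}e^{-\kappa_n}\qquad\text{for }x\in T(n^{1-2\epsilon}).
\end{equation}
By \eqref{eq:Rincr} and \eqref{eq:spacing}, there is a fixed $\eta>0$ such that $T(2\eta n)$ lies in $(r_{n+2},r_n)$ and contains at most one point $s_i$. Now let $j=j(re^{-2\eta n})$ and $m=\lfloor(1-\epsilon)\log_2n\rfloor$. Then $E_j\approx1$ on $T(2\eta n)$, and $j+m<n$ by \eqref{eq:Nlarge}.

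For $j\le i\le j+m$, the bound \eqref{eq:crude} gives $E_i\ge n^{-1+\epsilon/2}$ on $T(2\eta n)$. So $\log G_i$ increases by at least $\eta n^{\epsilon/2}$ across each component of $T(2\eta n)\setminus T(\eta n)$. Hence $w_i(x)\to0$ and $\omega_i/w_i(x)\to0$, uniformly for $x\in T(\eta n)$. Both sides of \eqref{eq:E} are then $1+o(1)$, and so
$$E_{j+m}=n^{-1+\epsilon+o(1)}\quad\text{on }T(\eta n).$$
Put $Y=G_{j+m}/G_{j+m}(r)$. It follows that $Y(T(\eta n))\supset[1/2,2]$, while $Y\to1$ on $T(n^{1-2\epsilon})$. By \eqref{eq:h}, $H=\Gamma\circ Y$ on $(0,r_n)$, where $\Sch\Gamma\ge0$. By \eqref{eq:K1}, $\Gamma'(Y(x))\sim\Gamma'(1)$ on $T(n^{1-2\epsilon})$. As $xH'(x)=\Gamma'(Y(x))Y(x)E_{j+m}(x)$ and $r|H'(r)|\approx e^{-\kappa_n}$, the claim follows.

Integrating \eqref{eq:harnack}, and using that $\epsilon$ is arbitrary, we get
\begin{equation}\label{eq:klower}
1\ge H(x_1)\ge n^{1-o(1)}e^{-\kappa_n},\qquad\text{so}\qquad\kappa_n\ge(1-o(1))\log n.
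\end{equation}
At $x=rn^{-1/\beta}$, both $H(x)$ and $P(x)/Z_n$ are therefore at most $n^{-1+o(1)}$. The first function is decreasing, the second is increasing, and they agree at $b_{2n+3}$. Hence
\begin{equation}\label{eq:dlower}
e^{-\delta_n}\le\pi_{2n+3}/Z_n\le n^{-1+o(1)}.
\end{equation}

\paragraph{Step 3: the upper bound for $\kappa_n$.}
We first improve the spacing in \eqref{eq:spacing}. Summing \eqref{eq:Lmono}, with \eqref{eq:dlower} and $i\gtrsim n^{2/3}$, gives $\ell_n\gtrsim N_n\log n$. So \eqref{eq:SN} improves to $S_n\log n\lesssim\ell_n^2$. As in Step 1, we deduce that $S_n\gtrsim n^2\log n$, and that $S_{i+1}-S_i\gtrsim n\log n$ whenever $s_i\le r_n$.

Let $x_1e^{-n}\le x<r$ and $t=1+\log(r/x)$, so that $t\lesssim\ell_n\lesssim n^2$. By the new spacing, $j(x)-j(r)\le1+Ct/(n\log n)$ and $j(x)\le j(x_1)+1$. By \eqref{eq:Nlarge} at level $n+1$, we may take $m=\lceil\log_2t\rceil$ in Lemma~\ref{lem:two}. With \eqref{eq:crude}, this gives
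\begin{equation}\label{eq:Pi2}
\Pi(x)\gtrsim t^{-2-o(1)}\exp\Big(-\frac{Ct}{n\log n}\Big).
\end{equation}
Put $u_n=\ell_n/(n\log n)$. By Lemma~\ref{lem:exit}(c), \eqref{eq:klower} and \eqref{eq:Pi2},
\begin{equation}\label{eq:chi1}
\chi(x)\ge e^{-Cu_n}n^{-1-o(1)}\qquad(x_1e^{-n}\le x\le x_1).
\end{equation}
At $x=x_2$, Lemma~\ref{lem:exit}(d) gives $t\lesssim\kappa_n\lesssim n$, and so $\chi(x_2)\gtrsim\kappa_n^{-3}$. By Lemma~\ref{lem:exit}(a),
\begin{equation}\label{eq:kupper}
\kappa_{n+1}\le(1+o(1))\log n+3\log\kappa_n+Cu_n.
\end{equation}
Since $\kappa_n\lesssim n$, this and \eqref{eq:main2} give
$$\ell_{n+2}\le\ell_{n+1}+5\log n+\frac{C\ell_n}{n\log n}.$$
For a large constant $A$, the bound $\ell_n\le An\log n$ now follows by induction, because $5\log n+CA\le A\log n$ once $A\ge10$ and $\log n\ge2C$. So $u_n=O(1)$. Then \eqref{eq:kupper} gives first $\kappa_n=O(\log n)$, and then, with \eqref{eq:klower}, $\kappa_n\sim\log n$.

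\paragraph{Step 4: completion of the proof of Theorem~\ref{thm:main}(ii).}
Integrating \eqref{eq:chi1} with respect to $\log x$ gives
$$\log\frac{P(r)}{P(x_2)}\ge\log\frac{H(0)}{H(x_1)}\ge n^{-o(1)}.$$
So $1-x_2/r\ge n^{-o(1)}$, and Lemma~\ref{lem:exit}(b),(d) gives $e^{-\delta_n}\ge n^{-1-o(1)}$. Together with \eqref{eq:dlower}, this shows that $\delta_n\sim\log n$ and $\beta\log(b_{2n+2}/b_{2n+3})\sim\log n$.

Now \eqref{eq:main2} gives $\ell_{n+1}-\ell_n\sim\frac12\log n$. By \eqref{eq:incr},
$$\beta(R_{n+1}-R_n)\sim\ell_n\sim\tfrac12n\log n,\qquad\beta R_n\sim\tfrac14n^2\log n.$$
As $b_{2n}\approx r_n$, the three assertions follow.\qed

\section{Bounded ratios when $\alpha>2$}

We first improve \eqref{eq:crude} to a bound which does not involve the number of steps.

\begin{lemma}\label{lem:flat}
If $\alpha>2$ and $s_n\le x\le r_{n+1}$, then $E_n(x)\gtrsim(s_n/x)^{\alpha-2}$.
\end{lemma}

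\begin{proof}
Put $e_i=E_i(x)(x/s_i)^{\alpha-2}$ for $j(x)\le i\le n$. By \eqref{eq:entry}, $e_{j(x)}\gtrsim1$. Let $i<n$. If $(s_i/s_{i+1})^{\alpha-2}\ge2\alpha$, then $e_{i+1}\ge e_i$ by \eqref{eq:E}. Otherwise $L_i(x)\le\ell_i\le C$ by \eqref{eq:incr}. Lemma~\ref{lem:growth} then gives $e_i\gtrsim1$ directly, and so $e_{i+1}\gtrsim1$ by \eqref{eq:E}. Starting from the last index of this second kind, or from $j(x)$ if there is none, we get $e_n\gtrsim1$.
\end{proof}

Since $\beta>\alpha$, we can fix $\gamma$ and $\mu$ with
$$\frac{\min(1,\alpha-2)}{\beta}<\gamma<\frac{\min(1,\alpha-2)}{\alpha},\qquad\mu=\max\Big(\frac\alpha2,\ \alpha-\frac32\Big)>1.$$
Then
\begin{equation}\label{eq:mugamma}
2\mu\gamma<\alpha-2.
\end{equation}
This is immediate for $\alpha\le3$. For $\alpha\ge3$ it follows from $2\alpha-3\le\alpha(\alpha-2)$.

\begin{lemma}\label{lem:dich}
For each large $n$, either $\kappa_{n+1}\le C$, or $\Pi(x)\gtrsim(x/r)^{\beta\gamma}$ for all $x\in[x_1,r)$.
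\end{lemma}

\begin{proof}
If $\alpha\ge3$, then $\beta\gamma>1$ and we use $\Pi(x)\ge x/r$. Let $\alpha<3$. Fix $m$ with $\alpha-2+C\alpha^{-m}\le\beta\gamma$, where $C$ is the constant in Lemma~\ref{lem:two}. If $N_{n+1}\le m$, then $\kappa_{n+1}$ is bounded by \eqref{eq:crude}.

Otherwise $j=j(x)\le n-m$ for each $x\in[x_1,r)$. By Lemma~\ref{lem:two}, it suffices to show that $E_j(r)\gtrsim(x/r)^{\alpha-2}$. If $r<s_{j-1}$, then $E_j(r)\approx1$. If $r\ge s_{j-1}$, then \eqref{eq:E} and Lemma~\ref{lem:flat} give $E_j(r)\gtrsim E_{j-1}(r)\gtrsim(s_{j-1}/r)^{\alpha-2}$, and $s_{j-1}>x$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(iii).}
Let $V_n=\ell_n+\mu\kappa_n$. We claim that
\begin{equation}\label{eq:lyap}
V_{n+1}\le(1-c)V_n+C.
\end{equation}
Recall that $\ell_n,\delta_n>0$ and $\kappa_n\ge-C$. If $\kappa_{n+1}\le C$, then \eqref{eq:main} gives $V_{n+1}\le\frac2\alpha\ell_n+\kappa_n+C$. This implies \eqref{eq:lyap}, since $\alpha>2$ and $\mu>1$.

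Suppose that the second alternative of Lemma~\ref{lem:dich} holds. Put $D=\delta_n-\kappa_n$ and $D^-=\min(D,0)$. By Lemma~\ref{lem:exit}(c),(d) and \eqref{eq:incr},
$$\chi(x_1)\gtrsim e^{-\gamma(\delta_n+\ell_{n+1})-D^-},\qquad\chi(x_2)\gtrsim e^{-\gamma(\kappa_n+D^-)-D^-}.$$
For the second bound we used the first half of (c) when $D\le0$, and the second half when $D>0$. So Lemma~\ref{lem:exit}(a) and \eqref{eq:main} give
\begin{align*}
\kappa_{n+1}&\le\gamma\ell_{n+1}+2\gamma\kappa_n+\gamma D+(2+\gamma)D^-+C,\\
\alpha\ell_{n+1}&\le2\ell_n+\kappa_n-(\alpha-1)D+C.
\end{align*}
With $\tau=(1+\mu\gamma)/\alpha$, these combine to
$$V_{n+1}\le2\tau\ell_n+(\tau+2\mu\gamma)\kappa_n+\big[\mu(2+\gamma)D^--(1-\tau)D\big]+C.$$
By \eqref{eq:mugamma}, $2\tau<1$ and $\tau+2\mu\gamma<\alpha-\frac32\le\mu$. The bracket is non-positive, because $0<1-\tau<\mu(2+\gamma)$. This proves \eqref{eq:lyap}.

Hence $\ell_n$ and $\kappa_n$ are eventually bounded in terms of $\alpha$ and $\beta$. By \eqref{eq:main}, so is $\delta_n$. By \eqref{eq:incr} and Lemma~\ref{lem:sep}(d), $b_{2n+2}\gtrsim b_{2n}$, which gives the lower bound for $b_{k+1}/b_k$. The upper bound is in \eqref{eq:apriori}.\qed

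\section{The attracting Cantor set has positive dimension when $\alpha>2$}

We now prove Theorem~\ref{thm:dim}. Let $\mathcal O$ be the closure of the orbit of $0$. The set $X=p(\mathcal O)$ is contained in the affine copy $h_0(\mathcal O)$, so it suffices to show that $X$ has positive dimension.

The map $H_n\circ P^{-1}$ has non-negative Schwarzian derivative on $(0,y_{2n-2})$, and it sends $[\pi_{2n+1},y_{2n}]$ onto $[0,\pi_{2n+1}]$. Let $g_n$ be the inverse of this restriction. By Theorem~\ref{thm:main}(iii) and Lemma~\ref{lem:smallest}, both intervals have length comparable to $y_{2n}$. So \eqref{eq:K1} gives $|g_n'|\approx1$ for $n\ge n_0$. Since $g_n\circ p=p\circ f_{2n}$ on $I_{2n+1}$, the map $g_n$ sends points of $X$ to $X$.

The maps $g_n^0=\mathrm{id}$ and $g_n^1=g_n$ send $[0,y_{2n+2}]$ to two subintervals of $[0,y_{2n}]$ which are at distance at least $\pi_{2n+1}/4\ge c^n$. For each sequence $\epsilon=(\epsilon_n)_{n\ge n_0}$ of zeros and ones, choose a point $x_\epsilon\in X$ in the intersection of the nested intervals
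$$g_{n_0}^{\epsilon_{n_0}}\circ\dots\circ g_n^{\epsilon_n}([0,y_{2n+2}]).$$
If $\epsilon$ and $\epsilon'$ first differ at $n$, then $|x_\epsilon-x_{\epsilon'}|\ge c^n$, with a smaller $c$. So $x_\epsilon\mapsto\sum_n\epsilon_n2^{-n}$ is a H\"older map from a subset of $X$ onto an interval. Hence $X$ has positive Hausdorff dimension.\qed

\end{document}
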